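\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\tbar}{\bar t}
\newcommand{\xbar}{\bar x}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the H\"older continuity of the density\\[2pt]
for a three dimensional stochastic wave equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} Let $p_{t,x}(y)$ be the density of the solution to a nonlinear stochastic wave equation on $\IR^3$, whose noise is white in time and has a spatial covariance of Riesz type. Sanz-Sol\'e proved that $(t,x)\mapsto p_{t,x}(y)$ is H\"older continuous with the exponents known for the sample paths. We give a short proof that uses neither the regularity of the paths nor Malliavin calculus. It rests on the stationarity of the noise, Girsanov's theorem and Gronwall's lemma. The same argument shows that the density exists and is smooth, and it yields the optimal exponent in $(t,x)$, which is that of the initial velocity.
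\medskip

\noindent{\bf AMS Subject Classification}\\
{\sl Primary}: 60H15. {\sl Secondary}: 60G60, 60E10, 35L05.

\section{Introduction}

Fix $T>0$. The subject of this note is the equation
\begin{equation}\label{spde}
\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u=\sigma(u)\dot F+b(u),\qquad
u(0,\cdot)=v_0,\quad \frac{\partial u}{\partial t}(0,\cdot)=\tilde v_0,
\end{equation}
on $[0,T]\times\IR^3$. The Gaussian noise $\dot F$ is white in time, and its spatial covariance is a non-negative definite function
\begin{equation}\label{cov}
f(x)=\varphi(x)|x|^{-\beta},\qquad \beta\in\,]0,2[,
\end{equation}
with $\varphi$ bounded, continuous and positive. Let $\cH$ be the completion of the Schwartz space for $\langle\phi,\psi\rangle_\cH=\int\phi\,(f*\psi)\,dx$. We describe the noise by the cylindrical Wiener process $M_s(\phi)=F(1_{[0,s]}\phi)$, $\phi\in\cH$.

Let $G(t)$ be the wave kernel, that is, the uniform measure of total mass $t$ on the sphere $\{|y|=t\}$. The solution of the free equation is given by Kirchhoff's formula
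\begin{equation}\label{free}
w(t,x)=\int G(1,dy)\big[v_0(x+ty)+t\,y\cdot\nabla v_0(x+ty)+t\,\tilde v_0(x+ty)\big].
\end{equation}
For a predictable random field $Z$ with locally bounded moments, put
\begin{align*}
IZ(s,z)&=\int_0^s\!\int_{\IR^3}G(s-r,z-y)Z(r,y)\,M(dr,dy),\\
JZ(s,z)&=\int_0^s dr\int_{\IR^3}G(s-r,dy)Z(r,z-y).
\end{align*}
The first expression is the It\^o integral of an $\cH$-valued process, see \cite[Proposition 3.3]{nq}. We always take predictable versions. The meaning of (\ref{spde}) is
\begin{equation}\label{mild}
u=w+I\sigma(u)+Jb(u).
\end{equation}

On a backward light cone $\Gamma=\{(s,z):0\le s\le\tbar,\ |z-\xbar|\le\tbar-s\}$, with $\tbar\le T$, the fields $IZ$ and $JZ$ depend only on the restriction of $Z$ to $\Gamma$. For $p\ge2$, let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$, and set
$$
[Z]_{p,s}=\sup\{\|Z(r,z)\|_p:(r,z)\in\Gamma,\ r\le s\},\qquad [Z]_p=[Z]_{p,\tbar}.
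$$
If $Z$ vanishes at all times outside an interval $A$, then
\begin{equation}\label{basic}
[IZ]_{p,s}^2\le C_p\int_{A\cap[0,s]}[Z]_{p,r}^2\,dr,\qquad
[JZ]_{p,s}\le\int_{A\cap[0,s]}(s-r)[Z]_{p,r}\,dr.
\end{equation}
The second bound is Minkowski's inequality. For the first, the inequalities of Burkholder, Minkowski and Schwarz give
$$
\|IZ(s,z)\|_p^2\le C_p\int_{A\cap[0,s]}dr\,[Z]_{p,r}^2\iint G(s-r,dy)\,G(s-r,dy')f(y-y').
$$
The double integral is at most $C(s-r)^{2-\beta}$, because $|y-y'|^{-\beta}$ is integrable on a two dimensional sphere when $\beta<2$.

The only result on (\ref{spde}) that we shall quote is its well-posedness, see \cite{dalang} and \cite[Section 4]{dq}.

\begin{theorem}\label{exist}
Let $\sigma$ and $b$ be Lipschitz, $v_0\in\mathcal C^2(\IR^3)$, and $\tilde v_0$ continuous. Then (\ref{mild}) has a unique adapted, $L^2(\Omega)$-continuous solution $u$. At each point, $u$ is the limit in $L^2(\Omega)$ of the Picard iterates
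$$
u_0=0,\qquad u_{n+1}=w+I\sigma(u_n)+Jb(u_n).
$$
\end{theorem}

The initial data are bounded in \cite{dq}, which is no restriction on a given cone. The convergence follows by iterating (\ref{basic}). The papers \cite{dss,ss} write the equation with a function-valued integral. The two integrals agree \cite[Proposition 2.11]{dq}, and so do the solutions, as noted in \cite{ss}.

Assume now that the coefficients are smooth and that $|\sigma|$ is bounded away from zero. By means of Malliavin calculus, it was shown in \cite{qs1,qs2,nq} that $u(t,x)$ has a smooth density $p_{t,x}$ for $t>0$. The dependence of such densities on $(t,x)$ was studied by Morien \cite{morien} for the heat equation in dimension one, and by Millet and Morien \cite{mm} for the wave equation in dimension two. Dimension three is treated by Sanz-Sol\'e in \cite[Theorem 2.1]{ss}. Supposing that $\Delta v_0$, $\tilde v_0$ and $\nabla\varphi$ are H\"older continuous of orders $\gamma_1$, $\gamma_2$ and $\delta$, she proves that, for bounded ${\rm D}\subset\IR^3$, the map $(t,x)\mapsto p_{t,x}(y)$ is $\alpha$-H\"older continuous on $]0,T]\times{\rm D}$, uniformly in $y$, whenever
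\begin{equation}\label{range}
0<\alpha<\gamma_1\wedge\gamma_2\wedge\frac{2-\beta}{2}\wedge\frac{1+\delta}{2}.
\end{equation}
This is the range obtained for the paths of $u$ by Dalang and Sanz-Sol\'e \cite{dss}; see also \cite{hhn}.

A statement of this kind is necessarily local in $t>0$. Indeed, if $\sigma=1$ and $b$, $v_0$, $\tilde v_0$ vanish, then $u(t,x)$ is a centered Gaussian variable whose variance tends to $0$ with $t$, so $p_{t,x}(0)\to\infty$. The assertion is therefore that a H\"older constant exists on each set $[t_0,T]\times{\rm D}$, $t_0>0$.

The proof in \cite{ss} combines the theorem of \cite{dss}, its extension to the Malliavin derivatives of $u$, the negative moments of the Malliavin covariance, and a detailed study of increments of Riesz kernels. It can be shortened with later general results that compare smooth densities through weak distances between the laws \cite{bc,bcp,ir}. For instance, \cite[Lemma 1]{ir} bounds the uniform distance between two such densities by a power, arbitrarily close to one, of a Wasserstein distance. That route still requires the path regularity of \cite{dss} and a locally uniform form of the Malliavin estimates of \cite{qs2,nq}.

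Our purpose is to prove the theorem directly from (\ref{basic}). We obtain the exponent $\gamma_2$ itself, which exceeds every $\alpha$ in (\ref{range}), together with a bound on the growth of the constant as $t\downarrow0$ (Theorem \ref{main}).

There are two ideas in the proof. The first is that, since only laws are compared, we may regard $u(t+h,\xbar)$ as $u(t,x)$ with an additional time interval of length $h$ inserted at the \emph{beginning} of the evolution, and with a translated free term. The two light cones then have the same vertex, so no increment of $G$ or $f$ appears. We switch on the additional noise by a parameter $\lambda$. Its effect has size $\sqrt h$, but the law is even in $\lambda$, so only the square of this size matters.

The second idea gives the decay of the characteristic function at a frequency $\xi$. On a \emph{final} time interval, of length of order $|\xi|^{-1/2}$, we add to the noise a drift which translates the solution by approximately $\theta$. We then differentiate Girsanov's formula in $\theta$. Each derivative gains a factor $|\xi|$ and costs only $|\xi|^{3/4}$.

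Both ideas have antecedents. The first is a form of the semigroup identity $P_{t+h}-P_t=(P_h-{\rm Id})P_t$, and spatial stationarity is already exploited in \cite{dalang}. Differentiation of Girsanov's formula is due to Bismut \cite{bismut}, and drifts that achieve a prescribed variation up to a small error are used by Hairer and Mattingly \cite{hm}. A final interval matched to the frequency appears in Fournier and Printems \cite{fp}, and in \cite{demarco,hky}. The positivity of $G$ and $f$ plays here the same role as in \cite{nq}.

\section{Main Result}

In this section ${\rm D}$ is a bounded subset of $\IR^3$.

\begin{theorem}\label{main}
Suppose that:
\begin{itemize}
\item[(a)] the covariance is given by (\ref{cov}), with $\varphi$ bounded, continuous and positive;
\item[(b)] $v_0\in\mathcal C^2(\IR^3)$, and $\tilde v_0$ is H\"older continuous of order $\gamma_2\in\,]0,1]$;
\item[(c)] $\sigma,b\in\mathcal C^\infty(\IR)$, each of their derivatives of positive order is bounded, and $|\sigma|\ge\sigma_0>0$.
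\end{itemize}
Then $u(t,x)$ has a $\mathcal C^\infty$ density $p_{t,x}$ for every $(t,x)\in\,]0,T]\times{\rm D}$. For each integer $l\ge0$ there is a constant $C$ such that, for all $0<t\le\tbar\le T$ and $x,\xbar\in{\rm D}$,
\begin{equation}\label{goal}
\sup_{y\in\IR}\big|p^{(l)}_{\tbar,\xbar}(y)-p^{(l)}_{t,x}(y)\big|
\le C\,t^{-6(l+4)}\big(|\tbar-t|+|\xbar-x|\big)^{\gamma_2}.
\end{equation}
\end{theorem}

The case $l=0$ contains Theorem 2.1 of \cite{ss}. We have not tried to optimize the power of $t$.
\medskip

\noindent{\it Proof:} Fix $0<t\le\tbar\le T$ and $x,\xbar\in{\rm D}$. All fields are considered on the cone $\Gamma$ with vertex $(\tbar,\xbar)$. Constants $C$ may depend on $T$, ${\rm D}$, the data in (a)--(c), and the orders of the moments and derivatives involved, but on nothing else. Put
$$
h=\tbar-t,\qquad \eta=\big(h+|\xbar-x|\big)^{\gamma_2/2},\qquad
w^*(s,z)=w\big((s-h)^+,z-\xbar+x\big).
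$$
By (\ref{free}) and (b), $w$ is $\gamma_2$-H\"older continuous on bounded sets. Hence
\begin{equation}\label{small}
\eta\le C,\qquad h\le C\eta^2,\qquad \sup_\Gamma|w-w^*|\le C\eta^2.
\end{equation}

\medskip
\noindent{\bf Step 1: interpolation between the two laws}
\smallskip

\noindent For $\lambda\in[-1,1]$, let $m_\lambda(r)=\lambda$ if $r\le h$, and $m_\lambda(r)=1$ if $r>h$. Set
$$
w_\lambda=w^*+\lambda^2(w-w^*),\qquad I_\lambda Z=I(m_\lambda Z),\qquad J_\lambda Z=J(m_\lambda^2Z),
$$
and consider the scheme
\begin{equation}\label{scheme}
X_0=0,\qquad X_{n+1}=w_\lambda+I_\lambda\sigma(X_n)+J_\lambda b(X_n).
\end{equation}
Given $n\ge1$ and $\xi\in\IR$, let $\Phi(\lambda)=E\exp\big(i\xi X_n(\tbar,\xbar)\big)$. Then
\begin{equation}\label{ends}
\Phi(1)=Ee^{i\xi u_n(\tbar,\xbar)},\qquad \Phi(0)=Ee^{i\xi u_n(t,x)},\qquad \Phi(-\lambda)=\Phi(\lambda).
\end{equation}
Indeed, for $\lambda=1$ we have $X_n=u_n$. For $\lambda=0$ the integrals in (\ref{scheme}) start at time $h$. The fields $X_n(s+h,z+\xbar-x)$, $s\ge0$, are then the Picard iterates of (\ref{mild}) for the noise translated by $(h,\xbar-x)$, which has the same law as the original noise. Finally, changing $\lambda$ into $-\lambda$ amounts to changing the sign of the noise on $[0,h]$, and this also preserves its law.

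We shall prove that, for all integers $j,N\ge0$ and all $|\lambda|\le1$,
\begin{equation}\label{key}
|\Phi^{(j)}(\lambda)|\le C\,\eta^j\,t^{-3N/2}(1+|\xi|)^{j-N/4}.
\end{equation}
This implies the theorem. Taking $j=0$ and letting $n\to\infty$, we see that the characteristic functions of $u(t,x)$ and $u(\tbar,\xbar)$ decay faster than any power, so both laws have $\mathcal C^\infty$ densities. Since $\Phi'(0)=0$, we also have $|\Phi(1)-\Phi(0)|\le\sup|\Phi''|$. Thus (\ref{key}) with $j=2$ and $N=4(l+4)$ gives, as $n\to\infty$,
$$
|\xi|^l\,\big|Ee^{i\xi u(\tbar,\xbar)}-Ee^{i\xi u(t,x)}\big|\le C\,\eta^2\,t^{-6(l+4)}(1+|\xi|)^{-2},
$$
and (\ref{goal}) follows by Fourier inversion.

\medskip
\noindent{\bf Step 2: a drift on a final time interval}
\smallskip

\noindent Let $\psi$ be the positive multiple of $e^{-|z|^2}$ with $\|\psi\|_\cH=1$. Then $B_s=M_s(\psi)$ is a standard Brownian motion. The function $q=f*\psi$ is continuous and positive, so $q_0\le q\le C$ within distance $T$ of ${\rm D}$, for some $q_0>0$.

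Let $0<\eps\le t$, and let $c$ be any real predictable process such that
\begin{equation}\label{control}
|c(r)|\le\frac{2}{q_0\sigma_0\eps^2}\,1_{]\tbar-\eps,\tbar[}(r).
\end{equation}
Both will be chosen in Step 3. Put $KZ=J(cqZ)$, and add to (\ref{scheme}) a second parameter $\theta\in\IR$:
\begin{equation}\label{scheme2}
X_0=0,\qquad X_{n+1}=w_\lambda+I_\lambda\sigma(X_n)+J_\lambda b(X_n)+\theta K\sigma(X_n).
\end{equation}
We write $X_n^{\lambda,\theta}$ when the parameters need to be displayed.

The operator $I_\lambda$ is affine in $\lambda$, while $J_\lambda$ and $w_\lambda$ are affine in $\lambda^2$. By (\ref{basic}) with $A=[0,h]$, and by (\ref{small}), the respective slopes have norms at most $C\sqrt h\le C\eta$, $Ch\le C\eta^2$ and $C\eta^2$. Again by (\ref{basic}), the norm of $K$ is at most $C\eps^{-2}\int_{\tbar-\eps}^{\tbar}(\tbar-r)\,dr\le C$. Therefore, for $j\ge0$,
\begin{equation}\label{ops}
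\begin{gathered}
{}[\partial_\lambda^jw_\lambda]_p\le C\eta^j,\qquad [KZ]_p\le C[Z]_p,\\
{}[(\partial_\lambda^jI_\lambda)Z]_p+[(\partial_\lambda^jJ_\lambda)Z]_p\le C\eta^j[Z]_p.
\end{gathered}
\end{equation}

Each $X_n$ is a $\mathcal C^\infty$ function of $(\lambda,\theta)$ for all the norms $[\,\cdot\,]_p$. This follows by induction on $n$. Indeed, by H\"older's inequality and Taylor's formula, the property is preserved under products and under composition with $\sigma$, $b$ and their derivatives, and the operators in (\ref{scheme2}) are bounded and polynomial in $(\lambda,\theta)$. We claim that, at $\theta=0$ and uniformly in $n$ and $|\lambda|\le1$,
\begin{equation}\label{der}
[\partial_\lambda^j\partial_\theta^kX_n]_p\le C\eta^j,\qquad j,k\ge0,\quad p\ge2.
\end{equation}

We argue by induction on $j+k$, for all $p$ at once. Write $Y_n=\partial_\lambda^j\partial_\theta^kX_n$. If $j+k\ge1$, differentiating (\ref{scheme2}) and setting $\theta=0$ gives
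\begin{equation}\label{lin}
Y_{n+1}=I_\lambda\big(\sigma'(X_n)Y_n\big)+J_\lambda\big(b'(X_n)Y_n\big)+R_n.
\end{equation}
Here $R_n$ is a fixed linear combination of $\partial_\lambda^j\partial_\theta^kw_\lambda$ and of terms
$$
(\partial_\lambda^{j_0}\Lambda)\Big(g^{(\nu)}(X_n)\prod_{a=1}^{\nu}\partial_\lambda^{j_a}\partial_\theta^{k_a}X_n\Big),
\qquad \Lambda\in\{I_\lambda,J_\lambda,K\},\quad g\in\{\sigma,b\},
$$
with $\nu\ge0$, $j_0+\dots+j_\nu=j$, and $j_a+k_a<j+k$ for $1\le a\le\nu$. By (\ref{ops}), H\"older's inequality and the induction hypothesis, $[R_n]_p\le C\eta^j$. Hence (\ref{basic}) yields
$$
[Y_{n+1}]_{p,s}^2\le C\eta^{2j}+C\int_0^s[Y_n]_{p,r}^2\,dr.
$$
For $j=k=0$, the same inequality follows directly from (\ref{scheme}) and the linear growth of $\sigma$ and $b$. Since $Y_0=0$, induction on $n$ gives $[Y_n]_{p,s}^2\le C\eta^{2j}e^{Cs}$. This proves (\ref{der}).

Consider in particular $j=0$, $k=1$. Then $R_n=K\sigma(X_n)$, which vanishes up to time $\tbar-\eps$. By (\ref{lin}), so does every $Y_n$. Applying (\ref{basic}) with $A=[\tbar-\eps,\tbar]$ to the first two terms of (\ref{lin}), and using (\ref{der}), we obtain at $\theta=0$
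\begin{equation}\label{first}
[\partial_\theta X_n-K\sigma(X_{n-1})]_p\le C\sqrt\eps,\qquad n\ge1.
\end{equation}

\medskip
\noindent{\bf Step 3: decay of the characteristic function}
\smallskip

\noindent For $|\xi|\le1$, (\ref{key}) follows from (\ref{der}) with $k=0$. So fix $|\xi|>1$, $n\ge1$ and $\lambda_0\in[-1,1]$. Take $\eps=t|\xi|^{-1/2}$. For $\tbar-\eps<r<\tbar$, set
$$
c(r)=\frac{2(\tbar-r)}{\eps^2}\left(\int G(\tbar-r,dy)\,q(\xbar-y)\,\sigma\big(X_{n-1}^{\lambda_0,0}(r,\xbar-y)\big)\right)^{-1},
$$
and let $c(r)=0$ otherwise. The definition is not circular, since $X_{n-1}^{\lambda_0,0}$ does not involve $c$. The function $\sigma$ has constant sign, and $G(\tbar-r)$ is a positive measure of mass $\tbar-r$, so (\ref{control}) holds. By construction,
\begin{equation}\label{one}
K\sigma\big(X_{n-1}^{\lambda_0,0}\big)(\tbar,\xbar)=\int_{\tbar-\eps}^{\tbar}\frac{2(\tbar-r)}{\eps^2}\,dr=1.
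\end{equation}
The process $c$ now stays fixed while $\lambda$ and $\theta$ vary.

Let $S=\int_0^{\tbar}c(r)\,dB_r$ and $V=\int_0^{\tbar}c(r)^2dr$. As $c$ is bounded, Girsanov's theorem shows that, under the probability $e^{-\theta S-\theta^2V/2}P$, the process
$$
M_s^\theta(\phi)=M_s(\phi)+\theta\langle\phi,\psi\rangle_\cH\int_0^sc(r)\,dr
$$
has the law that $M$ has under $P$. The $\cH$-product of an integrand with $\psi$ is its integral against $q$. Moreover $m_\lambda c=c$, because $\tbar-\eps\ge h$. Hence replacing $M$ by $M^\theta$ turns $I_\lambda$ into $I_\lambda+\theta K$. In other words, (\ref{scheme2}) is the scheme (\ref{scheme}) driven by $M^\theta$. It follows that, for all $\lambda$ and $\theta$,
\begin{equation}\label{gir}
e^{-i\xi\theta}\,\Phi(\lambda)=Ee^{\Psi},\qquad
\Psi=i\xi\big(X_n^{\lambda,\theta}(\tbar,\xbar)-\theta\big)-\theta S-\frac{\theta^2}{2}V.
\end{equation}

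Put $\rho=\eps^{-3/2}=t^{-3/2}|\xi|^{3/4}$. By (\ref{control}) and Burkholder's inequality, $V\le C\rho^2$ and $\|S\|_p\le C\rho$. Our choice of $\eps$ gives
$$
|\xi|\sqrt\eps=t^2\rho,\qquad |\xi|\le T^3\rho^2,\qquad \rho\ge T^{-3/2}.
$$
Thus (\ref{first}) and (\ref{one}), for the first line below, and (\ref{der}), for the other two, show that at $(\lambda,\theta)=(\lambda_0,0)$
\begin{align*}
\|\partial_\theta\Psi\|_p&\le C|\xi|\sqrt\eps+C\rho\le C\rho,\\
\|\partial_\theta^k\Psi\|_p&\le C|\xi|+C\rho^2\le C\rho^k&&(k\ge2),\\
\|\partial_\lambda^a\partial_\theta^k\Psi\|_p&\le C|\xi|\eta^a\le C(\eta|\xi|)^a\rho^k&&(a\ge1,\ k\ge0).
\end{align*}

We now apply $\partial_\lambda^j\partial_\theta^N$ to (\ref{gir}) at $(\lambda_0,0)$. We may differentiate under the expectation, since $X_n^{\lambda,\theta}(\tbar,\xbar)$ is smooth in every $L^p(\Omega)$, $V$ is bounded, and $S$ has all exponential moments. The derivative $\partial_\lambda^j\partial_\theta^Ne^\Psi$ equals $e^\Psi$ times a finite sum of products of derivatives of $\Psi$. In each product the orders in $\lambda$ add up to $j$ and those in $\theta$ add up to $N$. Since $|e^\Psi|=1$ at $\theta=0$, H\"older's inequality gives
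$$
|\xi|^N|\Phi^{(j)}(\lambda_0)|\le C(\eta|\xi|)^j\rho^N=C\,\eta^j\,t^{-3N/2}|\xi|^{j+3N/4}.
$$
This is (\ref{key}), and the theorem is proved.\hfill$\blacksquare$

\begin{remark}
{\rm The joint exponent $\gamma_2$ cannot be improved. Let $\gamma_2<1$, $0\in{\rm D}$ and $0<\tau<T$. Take $\sigma=1$, $b=0$, $v_0=0$ and $\tilde v_0(z)=\big||z|-\tau\big|^{\gamma_2}$. Then $u(t,0)$ is Gaussian with mean $t|t-\tau|^{\gamma_2}$, and its variance is a positive Lipschitz function of $t>0$. Hence $|p_{t,0}(1)-p_{\tau,0}(1)|$ has exact order $|t-\tau|^{\gamma_2}$ as $t\to\tau$.

On the other hand, if $\tilde v_0$ is Lipschitz, Theorem \ref{main} shows that the density is locally Lipschitz in $(t,x)$ for every $\beta\in\,]0,2[$. So in dimension three, as in the cases studied in \cite{morien,mm}, the density can be more regular than the sample paths.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{bc} V. Bally and L. Caramellino, On the distances between probability density functions. {\it Electron. J. Probab.} 19 (2014), no. 110.

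\bibitem{bcp} V. Bally, L. Caramellino and G. Poly, Regularization lemmas and convergence in total variation. {\it Electron. J. Probab.} 25 (2020), no. 74.

\bibitem{bismut} J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions. {\it Z. Wahrsch. Verw. Gebiete} 56 (1981), 469--505.

\bibitem{dalang} R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. {\it Electron. J. Probab.} 4 (1999), no. 6.

\bibitem{dq} R. C. Dalang and L. Quer-Sardanyons, Stochastic integrals for spde's: a comparison. {\it Expo. Math.} 29 (2011), 67--109. arXiv:1001.0856.

\bibitem{dss} R. C. Dalang and M. Sanz-Sol\'e, H\"older-Sobolev regularity of the solution to the stochastic wave equation in dimension three. {\it Mem. Amer. Math. Soc.} 199 (2009), no. 931.

\bibitem{demarco} S. De Marco, Smoothness and asymptotic estimates of densities for SDEs with locally smooth coefficients and applications to square root-type diffusions. {\it Ann. Appl. Probab.} 21 (2011), 1282--1321.

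\bibitem{fp} N. Fournier and J. Printems, Absolute continuity for some one-dimensional processes. {\it Bernoulli} 16 (2010), 343--360.

\bibitem{hm} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing. {\it Ann. of Math.} 164 (2006), 993--1032.

\bibitem{hky} M. Hayashi, A. Kohatsu-Higa and G. Y\^uki, Local H\"older continuity property of the densities of solutions of SDEs with singular coefficients. {\it J. Theoret. Probab.} 26 (2013), 1117--1134.

\bibitem{hhn} Y. Hu, J. Huang and D. Nualart, On H\"older continuity of the solution of stochastic wave equations in dimension three. {\it Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014), 353--407.

\bibitem{ir} I. Ivkovic and M. R\'asonyi, Rate estimates for weighted total variation norm in terms of Wasserstein distances. arXiv:2506.16088 (2025).

\bibitem{mm} A. Millet and P.-L. Morien, On a stochastic wave equation in two space dimensions: regularity of the solution and its density. {\it Stochastic Process. Appl.} 86 (2000), 141--162.

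\bibitem{morien} P.-L. Morien, The H\"older and the Besov regularity of the density for the solution of a parabolic stochastic partial differential equation. {\it Bernoulli} 5 (1999), 275--298.

\bibitem{nq} D. Nualart and L. Quer-Sardanyons, Existence and smoothness of the density for spatially homogeneous SPDEs. {\it Potential Anal.} 27 (2007), 281--299.

\bibitem{qs1} L. Quer-Sardanyons and M. Sanz-Sol\'e, Absolute continuity of the law of the solution to the 3-dimensional stochastic wave equation. {\it J. Funct. Anal.} 206 (2004), 1--32.

\bibitem{qs2} L. Quer-Sardanyons and M. Sanz-Sol\'e, A stochastic wave equation in dimension 3: smoothness of the law. {\it Bernoulli} 10 (2004), 165--186.

\bibitem{ss} M. Sanz-Sol\'e, Properties of the density for a three-dimensional stochastic wave equation. {\it J. Funct. Anal.} 255 (2008), 255--281. arXiv:0802.1607.

\end{thebibliography}

\end{document}
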